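\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\T}{\top}
\newcommand{\e}{\mathrm{e}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ginv}[2]{\mathsf{ginv}_{#1}(#2)}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mG}{\mathbf{G}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mX}{\mathbf{X}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
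\DeclareMathOperator*{\argmin}{arg\,min}

\title{A Short Proof of Frobenius Norm Concentration\\ for Generalized Matrix Inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among the generalized inverses of a wide matrix, the one with the smallest entrywise $\ell^p$ norm can be sparse, and its Frobenius norm measures how much it amplifies noise. Dokmani\'c and Gribonval proved a finite-size concentration bound for this Frobenius norm when the matrix is iid Gaussian and $1\le p\le 2$. We give a much shorter proof of their theorem. We apply Gordon's comparison inequality once to the matrix and once to its transpose. The two resulting inequalities force two angles to be close: one encodes the norm of a column of the inverse, the other its predicted value. The proof covers every $1\le p<\infty$. We also show that the nondegeneracy assumption of the theorem, which had been verified for $p\in\{1,2\}$, always holds.
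\end{abstract}

\section{Introduction}

A generalized inverse of $\mA\in\R^{m\times n}$ is a matrix $\mX\in\R^{n\times m}$ with $\mA\mX\mA=\mA$. When $m<n$ there are many, and one can select among them by minimizing the entrywise norm $\norm{\mX}_p=(\sum_{ij}\abs{x_{ij}}^p)^{1/p}$:
\[
\ginv{p}{\mA}=\argmin_{\mX}\ \norm{\mX}_p\quad\text{subject to}\quad \mA\mX\mA=\mA .
\]
We regard $\ginv{p}{\mA}$ as the set of all minimizers. The choice $p=2$ gives the Moore--Penrose pseudoinverse. The choice $p=1$ gives the sparse pseudoinverse, which is cheaper to apply. The price of this saving is a larger Frobenius norm, and hence a larger mean-squared error on noisy data.

Dokmani\'c and Gribonval \cite{DG} determined this price for Gaussian matrices. They showed that $\frac nm\norm{\ginv{p}{\mA}}_F^2$ is within a factor $1\pm\epsilon$ of an explicit number, except with probability $\frac{n}{C_1\epsilon}\e^{-C_2n\epsilon^4}$. Their proof replaces the equality constraint by a lasso penalty, restricts the problem to a ball, and applies the convex Gaussian min-max theorem (CGMT). It then reduces the auxiliary problem to a saddle-point problem in two scalars by exchanging minima and maxima, proves uniform concentration of its objective, locates the saddle point, and undoes the modifications. This takes about a dozen auxiliary lemmas.

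\subsection{Our Contributions}

We prove the theorem without any of these steps. The only probabilistic inputs are Gaussian concentration and Gordon's comparison inequality of 1985, and no result of \cite{DG} is used.

The idea is to read the equation that defines the predicted value as a statement about one tangent line of a convex function. The tangent line determines an angle $\omega$ and a scale $t^*$. Let $\vx$ be a column of the inverse, and write $\sqrt{m-1}\,\norm{\vx}_2=\tan\varphi$. Up to small errors, Gordon's inequality for $\mA$ and for $\mA^\T$ gives, respectively,
\[
1\le \sin\omega\sin\varphi+t^*\norm{\vx}_p\cos\varphi
\qquad\text{and}\qquad
t^*\norm{\vx}_p\le\cos\omega .
\]
Together these say that $\cos(\varphi-\omega)\ge1$. So $\varphi\approx\omega$, which is the theorem.

The resulting statement, Theorem~\ref{thm:main}, is somewhat stronger than the original. It holds for all $1\le p<\infty$, has explicit constants, and has no factor $1/\epsilon$. Corollary~\ref{cor:all} removes the nondegeneracy assumption. This answers the questions in \cite{DG} about $1<p<2$ and about finite $p>2$.

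\subsection{Prior Art}

The theorem and its reduction to a single column are due to \cite{DG}. The comparison inequality, and the pair of Gaussian processes to which we apply it, are Gordon's \cite{Gordon85,Gordon88}. Bounding a Gaussian linear form by the distance to a scaled dual ball, as in \eqref{eq:holder}, is standard in compressed sensing \cite{Stojnic09,CRPW}. Stojnic \cite{Stojnic13} obtained matching bounds on the value of a random convex program by applying Gordon's inequality to both the program and its dual. The same idea underlies the CGMT \cite{TOH}, and we use it here.

Closest to our argument is the work of Koehler, Zhou, Sutherland and Srebro \cite{KZSS,ZKSS} on interpolation in linear regression. They combine an inequality valid for all interpolators with an upper bound on the smallest norm of an interpolator. We follow this plan, and our inequality \eqref{eq:P} is of their type. What we add is the dual inequality \eqref{eq:D}, read off from the tangent line, and the observation that the two inequalities combine into a cosine.

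Asymptotic formulas for a single minimum-norm solution are known when $m$ and $n$ are proportional; see \cite{LiWei} for $\ell^1$ and \cite{VH} for separable convex penalties. Kur and Pathak \cite{KP} analyze the $\ell^1$ case without comparison inequalities, through Gaussian polytopes, in a regime where $n/m\to\infty$. We know of no earlier proof of the finite-size theorem by a route other than that of \cite{DG}.

\section{Frobenius Norms of Generalized Inverses}
\label{sec:results}

Throughout, $1\le p<\infty$ and $1/p+1/p^*=1$. The dimensions satisfy $1<m<n$, and $\delta=(m-1)/n$. The vectors $\vg\in\R^m$ and $\vh\in\R^n$ are independent and standard Gaussian. For $t\ge0$ put
\[
d(\vh,t)=\min_{\norm{\vw}_{p^*}\le t}\norm{\vh-\vw}_2,\qquad
q(t)=\E\,d(\vh,t),\qquad D(t)=\tfrac1n\,q(t)^2 .
\]
The equation $D(t)-\frac t2D'(t)=\delta$ has exactly one solution $t^*\in(0,\infty)$; we check this in Lemma~\ref{lem:tstar}. Define
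\[
\alpha^*=\sqrt{\frac{D(t^*)}{\delta(\delta-D(t^*))}},\qquad \gamma=-t^*D'(t^*)>0 .
\]

\begin{theorem}\label{thm:main}
Let $\mA\in\R^{m\times n}$ have iid standard Gaussian entries, and let $c=10^{-7}$. For every $0<\epsilon\le1$,
\begin{equation}\label{eq:main}
\prob\Big\{\big|\tfrac nm\norm{\mX}_F^2-(\alpha^*)^2\big|\ge\epsilon(\alpha^*)^2\ \text{ for some }\mX\in\ginv{p}{\mA}\Big\}
\le 9n\,\e^{-c\gamma^3n\epsilon^4}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 2.2]{DG}. That theorem assumes $p\le2$, $n\ge 2/(1-\delta)$, and $\gamma\ge\gamma(\delta)>0$ for $n\ge N(\delta)$, and it concludes with the bound $\frac n{C_1\epsilon}\e^{-C_2n\epsilon^4}$ for such $n$. The condition $n\ge2/(1-\delta)$ is equivalent to $m<n$. So \eqref{eq:main} gives the conclusion with $C_1=1/9$ and $C_2=c\,\gamma(\delta)^3$.

In fact no assumption on $\gamma$ is needed. Let $\nu_p=(\E\abs{h_1}^p)^{1/p}$, and note that $\nu_p\le1$ for $p\le2$.

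\begin{corollary}\label{cor:all}
We always have $\gamma\ge\delta^2(1-\delta)/(4\nu_p)$. Consequently the probability in \eqref{eq:main} is at most $9n\,\e^{-Cn\epsilon^4}$ with $C=c\,\delta^6(1-\delta)^3/(4\nu_p)^3$.
\end{corollary}

The proof is in Appendix~\ref{app:det}, and Theorem~\ref{thm:main} does not depend on it. We have not tried to optimize the constants.

\section{Proof of the Concentration Bound, Theorem \ref{thm:main}}
\label{sec:proof}

As in \cite{DG}, it is enough to treat one column.

\begin{lemma}\label{lem:column}
Let $0<\epsilon\le1$. With probability at least $1-27\sqrt n\,\e^{-2c\gamma^3n\epsilon^4}$, every minimizer $\vx^*$ of $\norm{\vx}_p$ subject to $\mA\vx=\ve_1$ satisfies
$\big|n\norm{\vx^*}_2^2-(\alpha^*)^2\big|<\epsilon(\alpha^*)^2$.
\end{lemma}

Indeed, $\mA$ almost surely has rank $m$, and then $\mA\mX\mA=\mA$ means $\mA\mX=\mI$. Since $\norm{\mX}_p^p$ is a sum over columns, the $i$th column $\vx_i$ of any $\mX\in\ginv{p}{\mA}$ minimizes $\norm{\vx}_p$ subject to $\mA\vx=\ve_i$. Permuting the rows of $\mA$ shows that the lemma applies to each $i$. Now $\frac nm\norm{\mX}_F^2$ is the average of the numbers $n\norm{\vx_i}_2^2$. By a union bound, the probability $P$ in \eqref{eq:main} is at most $27n^{3/2}\e^{-2c\gamma^3n\epsilon^4}$. Since $P\le P^{2/3}$, Theorem~\ref{thm:main} follows.

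The rest of this section proves Lemma~\ref{lem:column}. We write $k=m-1=\delta n$, and split a vector $\vy\in\R^m$ as $(y_1,\tilde\vy)$ with $\tilde\vy\in\R^k$.

\subsection{A tangent line and an angle}

The support function of the ball $\{\norm{\vw}_{p^*}\le t\}$ is $t\norm{\cdot}_p$, so
\begin{equation}\label{eq:variational}
d(\vh,t)=\max_{\norm{\vu}_2\le1}\ \big(\vh^\T\vu-t\norm{\vu}_p\big).
\end{equation}
Thus $d$ is $1$-Lipschitz in $\vh$, it is convex and nonincreasing in $t$, and
\begin{equation}\label{eq:holder}
\vh^\T\vx\le d(\vh,t)\norm{\vx}_2+t\norm{\vx}_p\qquad\text{for all }\vx\in\R^n .
\end{equation}
Let $a=q(t^*)$, $\lambda=-q'(t^*)>0$ and $b=a+\lambda t^*$. The convex function $q$ lies above its tangent at $t^*$:
\begin{equation}\label{eq:tangent}
q(t)\ge b-\lambda t\qquad\text{for all }t\ge0 .
\end{equation}
In particular $b\le q(0)\le\sqrt n$. The equation defining $t^*$ says exactly that $ab=k$. As $0<a<b$, there is an angle $\omega\in(0,\pi/2)$ with
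\begin{equation}\label{eq:angle}
a=\sqrt k\,\sin\omega,\qquad b=\frac{\sqrt k}{\sin\omega},\qquad \lambda t^*=b\cos^2\omega .
\end{equation}
Then $D(t^*)=\delta\sin^2\omega$, and therefore
\begin{equation}\label{eq:dictionary}
(\alpha^*)^2=\frac{\tan^2\omega}{\delta},\qquad \gamma=2\delta\cos^2\omega,\qquad \sin^2\omega=\frac k{b^2}\ge\delta .
\end{equation}

\subsection{A primal and a dual inequality}

\begin{lemma}\label{lem:two}
Let $r>0$. With probability at least $1-27\sqrt n\,\e^{-r^2/2}$, both of the following hold:
\begin{align}
\sqrt{k\norm{\vx}_2^2+1}&\le(a+5r)\norm{\vx}_2+t^*\norm{\vx}_p &&\text{whenever }\mA\vx=\ve_1, \tag{P}\label{eq:P}\\
b-5r&\le\lambda\norm{\mA^\T\vy}_{p^*}+\sqrt k\,\norm{\tilde\vy}_2 &&\text{whenever }\norm{\vy}_2=1. \tag{D}\label{eq:D}
\end{align}
\end{lemma}

\begin{proof}
We may assume $r\ge1$, since otherwise the claim is empty. Let $\mathcal E$ be the event that each of
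\[
g_1,\qquad\norm{\tilde\vg}_2,\qquad d(\vh,t^*),\qquad d(\vh,j/\lambda)\quad(j=1,\dots,\lceil b\rceil)
\]
is within $r$ of its mean. These are at most $\sqrt n+4$ functions, all $1$-Lipschitz, so $\prob(\mathcal E^c)\le2(\sqrt n+4)\e^{-r^2/2}$ by Theorem~\ref{thm:conc}. On $\mathcal E$ we have
\begin{equation}\label{eq:good}
\abs{g_1}+\big|\norm{\tilde\vg}_2-\sqrt k\big|\le2r+1,\qquad
d(\vh,t)\ge b-\lambda t-r-1\quad\text{for all }t\ge0 .
\end{equation}
The first bound uses $\sqrt{k-1}\le\E\norm{\tilde\vg}_2\le\sqrt k$. The second is trivial if $\lambda t\ge b$. Otherwise take $j=\lfloor\lambda t\rfloor+1$; monotonicity and \eqref{eq:tangent} give $d(\vh,t)\ge d(\vh,j/\lambda)\ge b-j-r$.

Gordon's inequality, in the form of Lemma~\ref{lem:gordon}, lets us replace an equation $\mA\vx=\vz$ by the scalar inequality $\big\|\norm{\vx}_2\vg-\vz\big\|_2\le\vh^\T\vx$, at the cost of a factor $2$ in probability. We use it twice.

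\emph{Primal.} Suppose that $\mathcal E$ holds and $\big\|\norm{\vx}_2\vg-\ve_1\big\|_2\le\vh^\T\vx$. The left side is the length of the plane vector $(\norm{\vx}_2\norm{\tilde\vg}_2,\ \norm{\vx}_2g_1-1)$. By \eqref{eq:good}, this vector is within $(2r+1)\norm{\vx}_2$ of $(\sqrt k\norm{\vx}_2,-1)$. With \eqref{eq:holder} we get
\[
\sqrt{k\norm{\vx}_2^2+1}-(2r+1)\norm{\vx}_2\le\vh^\T\vx\le(a+r)\norm{\vx}_2+t^*\norm{\vx}_p ,
\]
so $\vx$ satisfies the inequality in \eqref{eq:P}. Apply Lemma~\ref{lem:gordon} to $\mA$ and the set of pairs $(\vx,\ve_1)$ for which $\vx$ violates that inequality. It follows that \eqref{eq:P} fails with probability at most $2\prob(\mathcal E^c)$.

\emph{Dual.} For $\mA^\T$ the roles of $\vg$ and $\vh$ are exchanged. Suppose that $\mathcal E$ holds, $\norm{\vy}_2=1$, and $\norm{\vh-\vw}_2\le\vg^\T\vy$. By \eqref{eq:good},
\[
b-\lambda\norm{\vw}_{p^*}-r-1\le d(\vh,\norm{\vw}_{p^*})\le\norm{\vh-\vw}_2\le\vg^\T\vy\le\sqrt k\,\norm{\tilde\vy}_2+2r+1 ,
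\]
so $b-5r\le\lambda\norm{\vw}_{p^*}+\sqrt k\norm{\tilde\vy}_2$. Apply Lemma~\ref{lem:gordon} to $\mA^\T$ and the set of pairs $(\vy,\vw)$ with $\norm{\vy}_2=1$ that violate this last inequality. It follows that \eqref{eq:D} fails with probability at most $2\prob(\mathcal E^c)$.

Both sets of pairs are relatively open in closed sets, hence $\sigma$-compact as Lemma~\ref{lem:gordon} requires. Finally, $8(\sqrt n+4)\le27\sqrt n$ because $n\ge3$.
\end{proof}

\subsection{Combining the two inequalities: proof of Lemma \ref{lem:column}}

Set
\[
\eta=\tfrac1{100}\,\epsilon^2\sin^2\omega\cos^3\omega,\qquad r=\tfrac15\,\eta\sqrt k .
\]
By \eqref{eq:dictionary} we have $k\sin^4\omega\cos^6\omega\ge n\gamma^3/8$, so $r^2/2\ge2c\gamma^3n\epsilon^4$. It therefore suffices to prove the conclusion when $\mA$ has rank $m$ and \eqref{eq:P} and \eqref{eq:D} hold. Let $\vx^*$ be a minimizer and put $\mu=\norm{\vx^*}_p>0$.

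By convex duality, $\mu=\max\{y_1:\norm{\mA^\T\vy}_{p^*}\le1\}$. Normalizing a maximizer gives a unit vector $\vy$ with $\norm{\mA^\T\vy}_{p^*}\le y_1/\mu$. Then \eqref{eq:D} and Cauchy--Schwarz give $b-5r\le\sqrt{k+\lambda^2/\mu^2}$. Divide by $b\ge\sqrt k$, square, and use \eqref{eq:angle}:
\[
1-2\eta\le\sin^2\omega+\frac{\cos^4\omega}{(t^*\mu)^2}.
\]
Since $(1-v)^{-1/2}\le1+v$ for $0\le v\le\frac12$, this yields
\begin{equation}\label{eq:value}
t^*\mu\le\cos\omega\,\Big(1-\frac{2\eta}{\cos^2\omega}\Big)^{-1/2}\le\cos\omega+\frac{2\eta}{\cos\omega}.
\end{equation}
Now write $\sqrt k\norm{\vx^*}_2=\tan\varphi$ with $\varphi\in(0,\pi/2)$. Multiply \eqref{eq:P} by $\cos\varphi$ and insert \eqref{eq:value}:
\begin{equation}\label{eq:cosine}
1\le(\sin\omega+\eta)\sin\varphi+t^*\mu\cos\varphi\le\cos(\varphi-\omega)+\frac{3\eta}{\cos\omega}.
\end{equation}

It remains to pass from angles back to norms. By \eqref{eq:cosine}, the chord joining the points $\varphi$ and $\omega$ of the unit circle has length at most $\sqrt{6\eta/\cos\omega}\le\frac\epsilon4\sin\omega\cos\omega$. This length bounds both $\abs{\sin(\varphi-\omega)}$ and $\abs{\cos\varphi-\cos\omega}$. In particular $\cos\varphi\ge\frac34\cos\omega$, and by \eqref{eq:dictionary},
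\[
\Big|\frac{\sqrt n\,\norm{\vx^*}_2}{\alpha^*}-1\Big|
=\Big|\frac{\tan\varphi}{\tan\omega}-1\Big|
=\frac{\abs{\sin(\varphi-\omega)}}{\cos\varphi\,\sin\omega}\le\frac\epsilon3 .
\]
Hence $\big|n\norm{\vx^*}_2^2/(\alpha^*)^2-1\big|\le\frac\epsilon3(2+\frac\epsilon3)<\epsilon$. \qed

\section{Conclusion}

The concentration theorem of Dokmani\'c and Gribonval follows from two applications of Gordon's inequality and the addition formula for the cosine. The proof of Lemma~\ref{lem:column} uses no property of $\norm{\cdot}_p$ beyond its being a norm. The $\ell^p$ structure enters only when we split the inverse into columns and when we bound $\gamma$ from below. The origin of the exponent $\epsilon^4$ is visible in \eqref{eq:cosine}: an error $\eta$ in a cosine allows an error of order $\sqrt\eta$ in the angle. We do not settle the question, raised in \cite{DG}, of whether this exponent can be improved.

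\appendix
\section*{Appendices}

\section{Gaussian tools}

We quote two classical theorems.

\begin{theorem}[Gaussian concentration {\cite[Theorems 3.20 and 5.6]{BLM}}]\label{thm:conc}
If $f:\R^n\to\R$ is $1$-Lipschitz, then $\operatorname{Var}f(\vh)\le1$ and $\prob\{\abs{f(\vh)-\E f(\vh)}>r\}\le2\e^{-r^2/2}$ for all $r>0$. In particular $\sqrt{n-1}\le\E\norm{\vh}_2\le\sqrt n$.
\end{theorem}

\begin{theorem}[Gordon {\cite[Theorem 1.1]{Gordon85}}]\label{thm:gordon}
Let $(U_{ij})$ and $(V_{ij})$ be finite centered Gaussian arrays such that $\E\,U_{ij}U_{i'j'}\ge\E\,V_{ij}V_{i'j'}$ for all indices, with equality when $i=i'$. Then for all real numbers $\psi_{ij}$, the variable $\min_i\max_j(U_{ij}-\psi_{ij})$ stochastically dominates $\min_i\max_j(V_{ij}-\psi_{ij})$.
\end{theorem}

Stochastic domination is preserved under limits. Passing to finer and finer finite nets therefore extends Theorem~\ref{thm:gordon} to compact index sets, provided $U$, $V$ and $\psi$ are continuous in the indices. The next lemma restates Gordon's standard application \cite{Gordon88} in the form we need.

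\begin{lemma}\label{lem:gordon}
Let $\mG\in\R^{m\times n}$ have iid standard Gaussian entries, where $m,n\ge1$ are arbitrary. For every $\sigma$-compact set $S\subset\R^n\times\R^m$,
\[
\prob\big\{\exists(\vx,\vz)\in S:\ \mG\vx=\vz\big\}\le
2\,\prob\big\{\exists(\vx,\vz)\in S:\ \big\|\norm{\vx}_2\vg-\vz\big\|_2\le\vh^\T\vx\big\}.
\]
\end{lemma}

\begin{proof}
By monotone convergence we may take $S$ compact and nonempty. Let $\xi$ be a standard Gaussian variable independent of $\mG$. For $i=(\vx,\vz)\in S$ and a unit vector $j=\vv\in\R^m$, put
\[
U_{ij}=\vv^\T\mG\vx+\xi\norm{\vx}_2,\qquad V_{ij}=\norm{\vx}_2\,\vg^\T\vv-\vh^\T\vx,\qquad\psi_{ij}=\vv^\T\vz .
\]
Then
\[
\E\,U_{ij}U_{i'j'}-\E\,V_{ij}V_{i'j'}=(1-\vv^\T\vv')\big(\norm{\vx}_2\norm{\vx'}_2-\vx^\T\vx'\big),
\]
which is nonnegative and vanishes when $i=i'$. Taking the maxima over $\vv$, Theorem~\ref{thm:gordon} gives
\[
\prob\Big\{\min_S\big(\norm{\mG\vx-\vz}_2+\xi\norm{\vx}_2\big)\le0\Big\}\le
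\prob\Big\{\min_S\big(\big\|\norm{\vx}_2\vg-\vz\big\|_2-\vh^\T\vx\big)\le0\Big\}.
\]
The event on the left occurs whenever $\xi\le0$ and $\mG\vx=\vz$ for some $(\vx,\vz)\in S$. These two conditions are independent, and the first has probability $\frac12$.
\end{proof}

\section{Deterministic facts for Section \ref{sec:results}}
\label{app:det}

\begin{lemma}\label{lem:tstar}
On $(0,\infty)$ the function $q$ is positive and continuously differentiable, with $q'<0$. The equation $D(t)-\frac t2D'(t)=\delta$ has exactly one solution there.
\end{lemma}

\begin{proof}
Fix $t>0$. Almost surely $\norm{\vh}_{p^*}\ne t$, and then the maximizer in \eqref{eq:variational} is unique. It is $\mathbf 0$ if $\vh$ is inside the ball, and it is the unit vector pointing from the nearest point of the ball to $\vh$ if $\vh$ is outside. So $d(\vh,\cdot)$ is almost surely differentiable at $t$. It is also $\sqrt n$-Lipschitz, so $q$ is differentiable by dominated convergence. Being convex, $q$ is continuously differentiable. It is positive and tends to $0$ at infinity, so convexity forces $q'<0$.

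By convexity again, the intercept $q(t)-tq'(t)$ is nonincreasing and lies between $q(t)$ and $q(0)$. Hence $n(D-\frac t2D')=q\cdot(q-tq')$ decreases continuously and strictly from $q(0)^2$ to $0$. Finally, $q(0)^2\ge n-1>m-1=\delta n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
In the notation of Section~\ref{sec:proof} we have $\gamma=2a\lambda t^*/n$. We bound the three factors. First, $a=k/b\ge\delta\sqrt n$.

Next, let $M=\delta^{-1/2}$ and $t=Mn^{1/p^*}$. The ball $\{\norm{\vw}_{p^*}\le t\}$ contains the cube $[-M,M]^n$, and $(\abs{h_1}-M)_+\le h_1^2/(4M)$. Thus $q(t)^2\le n\,\E h_1^4/(16M^2)\le k/4$. By \eqref{eq:tangent}, $\lambda t\ge b-\sqrt k/2\ge\sqrt k/2$, that is,
\[
\lambda\ge\tfrac12\,\delta\,n^{1/2-1/p^*}.
\]

Finally, take $\vu=\vh/\norm{\vh}_2$ in \eqref{eq:variational}. As $\vu$ is independent of $\norm{\vh}_2$, we get
$\sqrt k>a\ge\E\norm{\vh}_2-t^*\,\E\norm{\vh}_p/\E\norm{\vh}_2$. Using $\E\norm{\vh}_2\ge\sqrt{n-1}$ and $n-k\ge2$,
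\[
t^*\,\E\norm{\vh}_p\ge\sqrt{n-1}\,\big(\sqrt{n-1}-\sqrt k\big)\ge\frac{n-1-k}2\ge\frac{(1-\delta)n}4 .
\]
By Jensen's inequality $\E\norm{\vh}_p\le\nu_pn^{1/p}$, so $t^*\ge(1-\delta)n^{1/p^*}/(4\nu_p)$. Multiplying the three bounds gives $\gamma\ge\delta^2(1-\delta)/(4\nu_p)$, and the tail bound follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
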